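\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Lem}{\bf LEMMA}[section]
\newtheorem{Pro}{\bf PROPOSITION}[section]
\newtheorem{Cor}{\bf COROLLARY}[section]

\newcommand{\tb}{\overline{\theta}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rcof}{\overline{\operatorname{cof}}}
\newcommand{\Pkl}{P_\kappa(\lambda)}
\newcommand{\NS}{NS_{\kappa,\lambda}}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{A SHORT PROOF THAT $NS_{\kappa,\lambda}$ IS NOWHERE PRECIPITOUS FOR $\lambda$ A SINGULAR STRONG LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matet and Shelah proved that the nonstationary ideal on $\Pkl$ is nowhere precipitous when $\kappa$ is regular and uncountable and $\lambda>\kappa$ is a singular strong limit cardinal. We give a short, self-contained proof of their theorem in its general form. It rests on a pigeonhole argument showing that the least $\mu$-normal ideal on $\Pkl$ is nowhere precipitous whenever $\mu^{<\kappa}<\lambda$.
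\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Consider a regular uncountable cardinal $\kappa$ and a singular strong limit cardinal $\lambda$ above it. Write $\NS$ for the nonstationary ideal on $\Pkl$, and $\NS^\mu$ for the least $\mu$-normal ideal on $\Pkl$. Matet and Shelah \cite{MtSh} proved that $\NS=\NS^{\cf(\lambda)}|A$ for some $A$, and that $\NS$ is nowhere precipitous. For $\cf(\lambda)<\kappa$ the first assertion goes back to Shelah \cite{Sh}, and the second to Matsubara and Shioya \cite{MsSy}. For $\cf(\lambda)\geq\kappa$ the second was asserted by Matsubara and Shelah \cite{MsSh}, with a gap that \cite{MtSh} fills.

The arguments of \cite{MsSh} and \cite{MtSh} divide $\Pkl$ into levels according to the value of $\sup a$. They show, by pcf theory or by covering numbers, that every stationary set has a very large level. They then run the diagonalization of \cite{MsSy} in an auxiliary game on each level, and assemble the resulting strategies. A later proof by Matsubara and Usuba \cite{MU} derives a skinny stationary set from precipitousness and then shows that no such set exists.\footnote{References to \cite{MtSh} are to the 2006 version. We know the longer journal version, and \cite{MU}, only from their abstracts.}

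We will need no levels and no games. The only lower bound we use is the trivial one: a cofinal subset of $\Pkl$ has at least $\lambda$ elements. Put $\mu=\cf(\lambda)$ and $\rho=\mu^{<\kappa}$, and let $F$ be an ordinal-valued function on an $\NS^\mu$-positive set that takes each value at most $\rho$ times. Since $\rho<\lambda$, every set in the dual filter contains two points with the same trace on $\mu$ and different values of $F$. Handing the smaller value to the other point produces a function of the same kind below $F$ (Lemma 3.1). Repeating this refutes precipitousness, whether or not $\cf(\lambda)<\kappa$.

The results of \cite{MtSh} also cover the $[\lambda]^{<\theta}$-normal ideals, and cardinals $\lambda$ that are not strong limits. Our Propositions 2.1, 3.1 and 3.2 contain the propositions with the same numbers in \cite{MtSh}. In the last two, the assumptions that $\cf(\lambda)\geq\kappa$ and that $\tau^{\cf(\lambda)}<\lambda$ for all $\tau<\lambda$ are relaxed.

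The new step is Lemma 3.1. Section 2 is the coding argument of \cite{MtSh}, somewhat shortened. Refuting precipitousness by descending ordinal functions is the method of Jech and Prikry \cite{JP}, and moving each point to a smaller index is also the idea behind \cite{MsSy}.

\section{Basic material}

{\bf In what follows, $\kappa$ is regular and uncountable, and $\lambda\geq\kappa$ is a cardinal.}

We write $P_\sigma(S)$ for the set of subsets of $S$ of size less than $\sigma$. A {\sl cone} is a set $\{a\in\Pkl : b\subseteq a\}$ with $b\in\Pkl$. All {\sl ideals} $J$ on $\Pkl$ are proper and $\kappa$-complete, and their dual filters $J^*$ contain the cones. Sets outside $J$ are {\sl positive}, and $J|A=\{X : X\cap A\in J\}$ for positive $A$. By $\rcof(J)$ we mean the least size of a family $\mathcal G\subseteq J^*$ such that each member of $J^*$ includes an intersection of fewer than $\kappa$ members of $\mathcal G$.

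An {\sl antichain below} a positive set $A$ is a family of positive subsets of $A$ whose pairwise intersections lie in $J$. Suppose that $Q_0,Q_1,\ldots$ are maximal antichains below $A$, and that each member of $Q_{n+1}$ is included in a member of $Q_n$. The ideal $J$ is {\sl precipitous} if in every such situation there are $X_n\in Q_n$ with $X_0\supseteq X_1\supseteq\cdots$ and $\bigcap_nX_n\neq\emptyset$. It is {\sl nowhere precipitous} if no $J|A$ is precipitous.

Let $\chi\leq\lambda$ be an infinite cardinal. We call $J$ {\sl $\chi$-normal} if $J^*$ contains $\{a : a\in B_\xi\text{ for all }\xi\in a\cap\chi\}$ whenever it contains each $B_\xi$. The least such ideal is $\NS^\chi$. It is well known that $\NS^\lambda=\NS$ (see \cite{Ca}).

For the general form of the theorem we need a notion from \cite{MPS}. Given a cardinal $\theta$ with $2\leq\theta\leq\kappa$, put $\tb=\nu$ if $\theta=\kappa=\nu^+$, and $\tb=\theta$ otherwise. Write
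\[
e\prec a\quad\text{for}\quad e\subseteq a\ \text{ and }\ |e|<|a\cap\theta|.
\]
If $e\prec a\in\Pkl$, then $e\in P_{\tb}(\lambda)$. Conversely, for $e\in P_{\tb}(\lambda)$ the set $\hat e=e\cup|e|^+$ lies in $\Pkl$, and $\hat e\subseteq a$ implies $e\prec a$. We call $J$ {\sl $[\chi]^{<\theta}$-normal} if $J^*$ contains the diagonal intersection
\[
\{a : a\in B_e\text{ for all }e\in P_{\tb}(\chi)\text{ with }e\prec a\}
\]
whenever it contains each $B_e$. The least such ideal is $\NS^{[\chi]^{<\theta}}$. As in \cite{MtSh}, a statement that mentions this ideal presupposes that it exists.

For $\theta\leq\omega$ this notion is just $\chi$-normality, as one sees by pressing down on the elements of a finite set one at a time. {\bf So we may and do assume that $\omega\leq\theta\leq\kappa$.} A reader interested only in $\NS$ can take $\theta=\tb=\omega$ and read $e\prec a$ as ``$e$ is a finite subset of $a$''.

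For $f:P_{\tb}(\chi)\to\Pkl$, let
\[
C_f=\{a\in\Pkl : \omega\subseteq a,\text{ and }f(e)\subseteq a\text{ for all }e\in P_{\tb}(\chi)\text{ with }e\prec a\}.
\]
The next lemma is a form of the standard description of these ideals (\cite{Me} for $\NS$, and \cite{MPS} in general). We include a proof for completeness.

\begin{Lem}
{\sl The sets $C_f$ form a base for $(\NS^{[\chi]^{<\theta}})^*$.}
\end{Lem}

{\bf Proof.} Let $J=\NS^{[\chi]^{<\theta}}$. By normality each $C_f$ lies in $J^*$. The filter generated by these sets contains the cones (take $f$ constant) and is $\kappa$-complete (take pointwise unions). By the minimality of $J$, it suffices to show that this filter is closed under diagonal intersections.

Each $e\in P_{\tb}(\chi)$ has fewer than $\kappa$ subsets. Indeed, if $d_\xi$ ($\xi<\kappa$) were distinct subsets of $e$, then $J^*$ would contain the set of all $a\supseteq\hat e$ such that $\xi\in a$ whenever $d_\xi\prec a$, and this set is empty. So, given functions $f_d$ for $d\in P_{\tb}(\chi)$, we can define $f:P_{\tb}(\chi)\to\Pkl$ by $f(e)=\bigcup\{f_d(d') : d,d'\subseteq e\}$. If $a\in C_f$, then $a\cap\theta$ is infinite, so $d,d'\prec a$ implies $d\cup d'\prec a$. Hence $C_f$ is included in the diagonal intersection of the $C_{f_d}$. \eop

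\section{$\NS^{[\chi]^{<\theta}}|A=\NS^{\cf(\lambda)}|A$}

\begin{Pro}
{\sl Let $\lambda$ be singular of cofinality $\mu$, and let $\chi$ be a cardinal with $\kappa\cdot\mu\leq\chi\leq\lambda$. Assume that $\chi<\lambda$ or $\tb\leq\mu$, and that
\[
\rcof\bigl(NS_{\kappa,\tau}^{[\chi\cap\tau]^{<\theta}}\bigr)\leq\lambda^{<\tb}
\]
for all large enough cardinals $\tau<\lambda$. Then $\NS^{[\chi]^{<\theta}}|A=\NS^\mu|A$ for some $A\in(\NS^{[\lambda]^{<\theta}})^*$. In particular, if $\chi=\lambda$, then $\NS^{[\lambda]^{<\theta}}=\NS^\mu|A$.}
\end{Pro}

{\bf Proof.} Fix an increasing sequence $\langle\lambda_\eta:\eta<\mu\rangle$ of such cardinals $\tau$, cofinal in $\lambda$, with $\lambda_0\geq\kappa\cdot\mu$. For a bounded set $e\subseteq\lambda$, let $k(e)$ be the least $\eta$ with $e\subseteq\lambda_\eta$. Since $\chi<\lambda$ or $\tb\leq\mu$, this is defined for all $e\in P_{\tb}(\chi)$.

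Say that $h$ is an {\sl $\eta$-function} if $h:P_{\tb}(\chi\cap\lambda_\eta)\to P_\kappa(\lambda_\eta)$. In that case, whether $a\in C_h$ depends only on $a\cap\lambda_\eta$. Hence the hypothesis and Lemma 1.1, applied to $P_\kappa(\lambda_\eta)$, give at most $\lambda^{<\tb}$ many $\eta$-functions $h$ such that, for every $\eta$-function $h'$, the set $C_{h'}$ includes an intersection of fewer than $\kappa$ of the $C_h$. List the functions so obtained, for all $\eta<\mu$ together, as $\langle h_d:d\in P_{\tb}(\lambda)\rangle$. Let $A$ consist of those $a\supseteq\omega$ in $\Pkl$ such that
\begin{itemize}
\item $a\in C_{h_d}$ for all $d\prec a$;
\item $k(e)\in a$ for all $e\in P_{\tb}(\chi)$ with $e\prec a$.
\end{itemize}
By normality, $A\in(\NS^{[\lambda]^{<\theta}})^*$. Since $\mu\leq\chi$, we have $\NS^\mu\subseteq\NS^{[\chi]^{<\theta}}$. So by Lemma 1.1 it is enough to find, for each $f:P_{\tb}(\chi)\to\Pkl$, a set $D\in(\NS^\mu)^*$ with $A\cap D\subseteq C_f$.

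For $\eta<\mu$, define an $\eta$-function $f_\eta$ by
\[
f_\eta(e)=(f(e)\cap\lambda_\eta)\cup\{k(\{\xi\}):\xi\in f(e)\}.
\]
Choose $y_\eta\subseteq P_{\tb}(\lambda)$ of size less than $\kappa$ with $\bigcap_{d\in y_\eta}C_{h_d}\subseteq C_{f_\eta}$, and put
\[
D=\{a\in\Pkl:\hat d\subseteq a\text{ whenever }\eta\in a\cap\mu\text{ and }d\in y_\eta\}.
\]
This is a diagonal intersection of $\mu$ cones, so $D\in(\NS^\mu)^*$.

Let $a\in A\cap D$. If $\eta\in a\cap\mu$, then $d\prec a$ for all $d\in y_\eta$, and therefore $a\in C_{f_\eta}$. Now take $e\in P_{\tb}(\chi)$ with $e\prec a$, and $\xi\in f(e)$. Then $\eta=k(e)$ belongs to $a$, so $k(\{\xi\})\in f_\eta(e)\subseteq a$. Thus $\sigma=\max\{\eta,k(\{\xi\})\}$ belongs to $a$, and so $\xi\in f_\sigma(e)\subseteq a$. This shows that $a\in C_f$. \eop

\begin{Cor}
{\sl If $\lambda$ is a singular strong limit cardinal, then $\NS=\NS^{\cf(\lambda)}|A$ for some $A\in\NS^*$.}
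\end{Cor}

{\bf Proof.} Take $\theta=\omega$ and $\chi=\lambda$. For $\kappa\leq\tau<\lambda$, Lemma 1.1 gives $\rcof(NS_{\kappa,\tau})\leq 2^\tau<\lambda$. \eop

\section{Precipitousness}

\begin{Pro}
{\sl If $\mu$ is an infinite cardinal with $\mu^{<\kappa}<\lambda$, then $\NS^\mu$ is nowhere precipitous.}
\end{Pro}

We derive this from Lemma 3.1 below. Put $J=\NS^\mu$ and $\rho=\mu^{<\kappa}$, so that $\kappa\leq\rho<\lambda$. Note that $|P_\kappa(\mu)|\leq\rho$, and that each $b\in\Pkl$ has at most $\rho$ subsets. On the other hand, a positive set has more than $\rho$ elements, because its union is $\lambda$. Call an ordinal-valued function {\sl thin} if its domain is $J$-positive and it takes each value at most $\rho$ times.

\begin{Lem}
{\sl For every thin function $F$ with domain $X$, there is a thin function $F'$ with domain $Y\subseteq X$ such that $F'(c)<F(c)$ for all $c\in Y$.}
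\end{Lem}

{\bf Proof.} For each $b\in X$ and $t\subseteq b$ choose, if possible, a point $c=c(b,t)\in X$ such that
\[
c\cap\mu=b\cap\mu,\qquad t\subseteq c,\qquad F(b)<F(c).
\]
Let $Y$ be the set of chosen points. For $c\in Y$, pick one pair $(b,t)$ with $c=c(b,t)$ and put $F'(c)=F(b)$. Then $F'(c)<F(c)$. For each ordinal $\xi$ there are at most $\rho$ pairs $(b,t)$ with $F(b)=\xi$ and $t\subseteq b$, so $F'$ takes the value $\xi$ at most $\rho$ times.

It remains to see that $Y$ is positive. By Lemma 1.1 with $\theta=\omega$ and $\chi=\mu$, we must show that $Y$ meets $C_f$ for each $f:P_\omega(\mu)\to\Pkl$. The set $X\cap C_f$ is positive, so more than $\rho$ of its members have the same intersection with $\mu$. Since $F$ is thin, two of these, $a$ and $b$, satisfy $F(b)<F(a)$. Put $t=a\cap b$. Then $a$ witnesses that $c=c(b,t)$ is defined. As $a,b\in C_f$, the set $t$ includes $\omega$, and it includes $f(e)$ for every finite subset $e$ of $a\cap\mu=b\cap\mu=c\cap\mu$. Since $t\subseteq c$, we get $c\in Y\cap C_f$. \eop

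{\bf Proof of Proposition 3.1.} Let $A$ be positive. We build maximal antichains $Q_n$ below $A$, together with a thin function $F^n_X$ on each $X\in Q_n$. Start with $Q_0=\{A\}$ and any one-to-one $F^0_A$.

Given $X\in Q_n$, apply Lemma 3.1 to the restrictions of $F^n_X$. It shows that every positive subset of $X$ includes the domain $Y$ of a thin function that is pointwise below $F^n_X$. So there is a maximal antichain $R_X$ below $X$ consisting of such sets $Y$. Let $F^{n+1}_Y$ be the corresponding functions, and put $Q_{n+1}=\bigcup_{X\in Q_n}R_X$.

Suppose that $X_n\in Q_n$ and $X_0\supseteq X_1\supseteq\cdots$. No positive set is included in two members of $Q_n$, so $X_{n+1}\in R_{X_n}$. A point $a\in\bigcap_nX_n$ would therefore give an infinite descending sequence of ordinals $F^0_{X_0}(a)>F^1_{X_1}(a)>\cdots$. Hence $J|A$ is not precipitous. \eop

\begin{Pro}
{\sl Let $\lambda$ be singular of cofinality $\mu$, with $\tb\leq\mu$ and $\mu^{<\kappa}<\lambda$. Assume that $\rcof(NS_{\kappa,\tau}^{[\tau]^{<\theta}})\leq\lambda^{<\tb}$ for all large enough cardinals $\tau<\lambda$. Then $\NS^{[\lambda]^{<\theta}}$ is nowhere precipitous.}
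\end{Pro}

{\bf Proof.} By Proposition 2.1 this ideal has the form $\NS^\mu|A$. Its restriction to a positive set $T$ is $\NS^\mu|(A\cap T)$, which is not precipitous by Proposition 3.1. \eop

In Section 3 of \cite{MtSh} it is assumed that $\mu=\cf(\lambda)\geq\kappa$ and that $\tau^\mu<\lambda$ whenever $\kappa\leq\tau<\lambda$. Then $\tb\leq\mu$ and $\mu^{<\kappa}\leq\mu^\mu<\lambda$. So both propositions of that section follow from ours, and the set $B$ in the first of them can be taken to be $\Pkl$.

\begin{Cor}
{\sl If $\lambda$ is a singular strong limit cardinal, then $\NS$ is nowhere precipitous.}
\end{Cor}

{\bf Proof.} With $\mu=\cf(\lambda)$ we have $\mu^{<\kappa}\leq2^{\kappa\cdot\mu}<\lambda$. Apply Corollary 2.1 and Proposition 3.1. \eop

\end{document}
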